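\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}[2]{\par\vspace{1ex}\noindent\textbf{#1} (\textbf{#2}).\ }
\newcommand{\pf}{\par\vspace{1ex}\noindent\textsc{Proof}:\ }
\newcommand{\qed}{\hspace*{\fill}$\square$\par\vspace{1ex}}

\begin{document}

\title{Codes on Graphs: A State Space Theorem for Cyclic Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a cycle-free graph, every linear code has a realization whose state spaces meet the cut-set bound exactly. This paper determines how much of this theorem survives on a graph with $N$ independent cycles. Over any field that is large enough for the given graph and code length, every solution of the cut-set inequalities is achieved, on all edges at once, within a factor $O(\log N)$. The same holds over every field if the code is interleaved. The order $\log N$ is best possible for realizations of any kind, even on series-parallel graphs. Linear realizations of a single code may have to lose a factor of order $\sqrt{N}$. Thus the smallest realizations of a linear code are in general not linear, and over prime fields they need not even be group realizations.
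\end{abstract}

\section{Introduction}

A realization describes a code by local constraints on the vertices of a graph, linked by state variables on its edges \cite{WLK95,F01}. Given the code and the graph, the basic question is how small the state spaces can be.

For cycle-free graphs the answer is the state space theorem of Willems \cite{W89} and Forney and Trott \cite{FT93}, as extended to trees in \cite{F01}. Each cut of the graph must carry a certain amount of information, and one linear realization carries exactly that amount on every edge. In \cite{F14}, Forney derives this theory from elementary group theory, and shows that the remaining difficulty in a cyclic realization lies in its 2-core. The theory of the 2-core is left open there. Kashyap \cite{K09a} likewise singles out minimal realizations on graphs with cycles as a major open problem.

For a single cycle, the minimal linear realizations were described by Koetter and Vardy \cite{KV03}. For general graphs the literature offers lower bounds: the cut-set bound \cite{WLK95,F01}, the bounds of Halford and Chugg \cite{HC08}, and Kashyap's vertex-cut bound \cite{K09b}. To our knowledge, it contains no construction that approaches any of them for all codes on all graphs.

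We give such a construction, and show that its loss has the optimal order. Let $\G$ have cyclomatic number $N_\G$, and let $\CC$ be a linear code of length $n$ over $\F_q$ whose symbols are placed at the vertices of $\G$. Measure a state alphabet $\SSS_e$ by $\|\SSS_e\|=\log_q|\SSS_e|$. Our results are as follows.
\begin{itemize}
\item (\textbf{State space theorem for general graphs}) If the numbers $w_e\ge0$ satisfy the cut-set inequalities and $q\ge q_0(\G,n)$, then $\CC$ has a realization with $\|\SSS_e\|\le O(\log(N_\G+2))\,w_e$ for every edge $e$. The implied constant is absolute. If $\F_q$ has large degree over its prime field, then a group realization suffices.
\item (\textbf{Necessity of the logarithm}) Over every finite field, there are explicit codes on series-parallel graphs for which every realization, linear or not, loses a factor $\Omega(\log N_\G)$.
\item (\textbf{Necessity of nonlinearity}) Over large fields, the best linear realization may have a value of $\max_e\|\SSS_e\|$ that exceeds the optimum by a factor $\Omega(\sqrt{N_\G}/\log N_\G)$. Over large prime fields the same is true of the best group realization.
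\end{itemize}

In Section 2, we fix notation and recall the cut-set bound and the cycle-free theory.

In Section 3, we treat interleaved codes over any field. Here we apply R\"acke's tree decomposition method \cite{R08} to minimal cycle-free realizations. Related tree packings have been used for function computation and multicast in networks \cite{KVi13,BH25}.

In Section 4, we show that a large alphabet can take the place of interleaving. A single codeword is written as a sum of many small pieces, each of which may use a different realization. The pieces come from sets that are nearly closed under multiplication by given constants, an idea borrowed from interference alignment \cite{CJ08,MGMK,KJ13}. The state space theorem follows in Section 5.

In Section 6, we prove the matching lower bound by an entropy argument that combines cuts at all scales. In Section 7, we compare our realizations with linear and group realizations. Linear codes are also known to be insufficient in directed network coding \cite{DFZ05}, for a different reason.

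\section{Realizations and cuts}

In this section we review the facts that we need. Logarithms are binary unless a base is shown, and all groups are finite and abelian.

\subsection{General realizations}

Let $\G=(V,E)$ be a finite connected graph with at least one edge. Parallel edges are allowed, but loops are not. Its \emph{cyclomatic number} is $N_\G=|E|-|V|+1$. For $U\subseteq V$, we write $\partial U$ for the set of edges with exactly one end in $U$.

Let $\F=\F_q$. Each vertex $v$ has a \emph{symbol alphabet} $\A_v=\F^{n_v}$, where $n_v\ge0$. A \emph{linear code on $\G$} is a subspace $\CC\subseteq\prod_v\A_v$; its length is $n=\sum_vn_v\ge1$.

A \emph{realization} on $\G$ assigns a finite nonempty \emph{state alphabet} $\SSS_e$ to each edge, and a \emph{constraint} $\CC_v\subseteq\A_v\times\prod_{e\ni v}\SSS_e$ to each vertex. A configuration of symbols and states is \emph{valid} if it satisfies every constraint. We have a realization \emph{of $\CC$} if the symbol parts of the valid configurations are exactly the words of $\CC$.

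It is a \emph{group realization} if the state alphabets are groups and the constraints are subgroups. It is \emph{linear} if they are vector spaces and subspaces over $\F$, in which case $\|\SSS_e\|=\dim\SSS_e$. Without a qualifier, no structure is assumed.

The \emph{interleaved code} $\CC^m$ consists of all $m$-tuples of codewords. It is a linear code on $\G$ with symbol alphabets $\A_v^m$.

\subsection{The cut-set bound}

As in \cite{F14}, $\CC_{|U}$ is the projection of $\CC$ onto the symbols in $U$, and $\CC_{:U}$ is the projection of the subcode that vanishes outside $U$. The \emph{cut rank} of $U$ is
$$\lambda(U)=\dim\CC_{|U}/\CC_{:U}=\dim\CC-\dim\CC_{:U}-\dim\CC_{:V\setminus U}.$$
We call $w\in[0,\infty)^E$ \emph{admissible} for $\CC$ if it satisfies the cut-set inequalities
$$w(\partial U):=\sum_{e\in\partial U}w_e\ \ge\ \lambda(U)\qquad\text{for all }U\subseteq V.$$

\res{Lemma}{cut-set bound \cite{WLK95,F01}} In any realization of $\CC$, the states of a valid configuration on $\partial U$ determine its symbols in $U$ modulo $\CC_{:U}$. Hence the vector $(\|\SSS_e\|)_{e\in E}$ is admissible.

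\pf Suppose that two valid configurations, with codewords $c$ and $c'$, agree on $\partial U$. Following the first inside $U$ and the second outside gives a third valid configuration. Its codeword minus $c'$ equals $c-c'$ on $U$ and zero elsewhere, so $(c-c')_{|U}\in\CC_{:U}$. Therefore at least $q^{\lambda(U)}$ state configurations occur on $\partial U$. \qed

\subsection{Cycle-free realizations}

If $T$ is a tree with vertex set $V$ and $f$ is an edge of $T$, let $U_f$ be the vertex set of either component of $T-f$. We use the classical theorem in the following form.

\res{Theorem}{cycle-free state space theorem \cite{F01,F14,K09a}} For every tree $T$ with vertex set $V$, the code $\CC$ has a linear realization on $T$ with $\dim\SSS_f=\lambda(U_f)$ for every edge $f$ of $T$. \qed

\section{Interleaved codes}

In this section we realize $\CC^m$ by using different trees for different codewords.

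\subsection{Layouts}

A \emph{layout} consists of a tree $T$ with vertex set $V$, not necessarily a subgraph of $\G$, together with a simple path $P_f$ in $\G$ between the ends of each edge $f$ of $T$. Given an admissible $w$, its \emph{load} on $e\in E$ is
$$\mathrm{load}(e)=\sum_{f:\,e\in P_f}w(\partial U_f).$$

\res{Lemma}{layout realizations} Every layout gives a linear realization of $\CC$ on $\G$ with $\dim\SSS_e\le\min\{\mathrm{load}(e),\,n|V|\}$ for all $e$.

\pf Take the realization on $T$ given by the cycle-free state space theorem. Put a copy of $\SSS_f$ on each edge of $P_f$, and let the interior vertices of $P_f$ require adjacent copies to be equal. Each vertex also imposes its constraint from $T$, using the copies on the paths that end there. The code is unchanged, and $\dim\SSS_e=\sum_{f:\,e\in P_f}\lambda(U_f)$. Both bounds follow, since $\lambda(U_f)\le\min\{w(\partial U_f),n\}$. \qed

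\subsection{Stretch and 2-cores}

Give the edges of $\G$ positive lengths $\ell_e$, and let $d$ be the shortest-path metric on $V$. For a tree $T$ with vertex set $V$, let $d_T$ be the path metric of $T$ when each tree edge $xy$ has length $d(x,y)$. The \emph{stretch} $\alpha(\G)$ is the least number such that, for every choice of lengths, there is a random tree $T$ with
$$\mathbb{E}\,d_T(u,v)\le\alpha(\G)\,\ell_e\qquad\text{for every edge }e=uv\text{ of }\G.$$

We will use the theorem of Fakcharoenphol, Rao and Talwar \cite{FRT04}, with Steiner points removed by Gupta's theorem \cite{G01}. It says that for any metric $d$ on a finite set $B$, there is a random tree $T$ with vertex set $B$ such that $\mathbb{E}\,d_T(x,y)\le\beta\,d(x,y)$ for all $x,y\in B$, where $\beta=O(\log(|B|+1))$. A standard reduction (cf.\ \cite{GNRS04}) replaces the number of vertices by the cyclomatic number.

\res{Lemma}{stretch} $\alpha(\G)=O(\log(N_\G+2))$. Moreover, $\alpha(\G)=1$ if $N_\G=0$, and $\alpha(\G)\le2$ if $N_\G=1$.

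\pf If $N_\G=0$, take $T=\G$. Otherwise, consider the 2-core of $\G$, obtained by repeatedly deleting leaves. Let $B$ be its set of vertices of degree at least 3, or any one of its vertices if it is a cycle. The sum of $\deg v-2$ over the 2-core is $2N_\G-2$, so $|B|\le2N_\G$. The edges of the 2-core fall into chains whose ends (possibly equal) lie in $B$ and whose interior vertices do not.

From each chain delete one edge, choosing $e$ with probability $\ell_e/\Lambda$, where $\Lambda$ is the length of the chain. What remains of $\G$ is a forest with exactly one vertex of $B$ in each component. Complete it to a tree $T$ by adding an independent random tree on $B$ as above.

If $e=uv$ is kept, then $d_T(u,v)\le\ell_e$. If $e$ is deleted from a chain with ends $x,y$, then $d_T(u,v)\le\Lambda+d_T(x,y)$, which has conditional mean at most $(1+\beta)\Lambda$. Hence $\mathbb{E}\,d_T(u,v)\le(2+\beta)\ell_e$. When $N_\G=1$ we have $|B|=1$, and may take $\beta=0$. \qed

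\subsection{Realizations of interleaved codes}

The next proof uses the duality between stretch and congestion due to R\"acke \cite{R08}; see also \cite{AF09}.

\res{Theorem}{interleaving} Let $\CC$ be a linear code on $\G$ over any finite field, and let $w$ be admissible. For every $m\ge1$, the code $\CC^m$ has a linear realization with
$$\dim\SSS_e\le\min\{\alpha(\G)(m+|E|)\,w_e,\ mn|V|\}\qquad\text{for all }e.$$

\pf We claim that some convex combination of the load vectors of layouts is at most $\alpha(\G)w$ in every coordinate. If not, then a separating hyperplane gives $\ell\ge0$ such that
\begin{equation}\label{sep}
\sum_e\ell_e\,\mathrm{load}(e)>\alpha(\G)\sum_e\ell_ew_e\qquad\text{for every layout.}
\end{equation}
There are finitely many layouts, so we may perturb $\ell$ to be positive. For any tree $T$, let the paths $P_f$ be shortest paths for these lengths. An edge $e=uv$ lies in $\partial U_f$ exactly when $f$ is on the path from $u$ to $v$ in $T$. Therefore
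$$\sum_e\ell_e\,\mathrm{load}(e)=\sum_{f=xy\in T}d(x,y)\,w(\partial U_f)=\sum_{e=uv}w_e\,d_T(u,v).$$
For the random tree in the definition of stretch, the mean of the right side is at most $\alpha(\G)\sum_e\ell_ew_e$. This contradicts (\ref{sep}) and proves the claim.

By Carath\'eodory's theorem, at most $|E|+1$ layouts are needed. Let $\theta_i$ be their coefficients. Then $\sum_i\lfloor\theta_i(m+|E|)\rfloor>m-1$, so there are integers $0\le m_i\le\theta_i(m+|E|)$ with sum $m$. Realize $m_i$ of the $m$ codewords by the $i$th layout, and take the direct product of these realizations. \qed

Thus interleaving to depth $m\ge|E|$ brings the state dimension per codeword within a factor $2\alpha(\G)$ of any admissible vector.

\section{Splitting a large alphabet}

A linear realization of $\CC$ itself cannot send part of a field element one way and the rest another way. In this section we show that a general realization can.

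We will find a small set $X\subseteq\F$ such that every message is a linear combination, with fixed coefficients, of messages with entries in $X$. If $X$ is nearly closed under the linear operations of a given realization, then such messages produce few states.

\subsection{Almost invariant sets}

Let $s\ge2$, and let $\Omega\subseteq\F$ satisfy $1\in\Omega$ and $|\Omega|\le s$. Write $q=p^r$ with $p$ prime. We treat two cases in parallel.
\begin{itemize}
\item In the \emph{set case}, $X$ is a subset of $\F$ containing $0$ and $1$, and $X^+$ is the set of all sums $\omega_1x_1+\dots+\omega_sx_s$ with $\omega_i\in\Omega$ and $x_i\in X$.
\item In the \emph{group case}, $X$ is an additive subgroup of $\F$ containing $1$, and $X^+$ is the subgroup generated by these sums.
\end{itemize}
In both cases $X\subseteq X^+$.

\res{Lemma}{almost invariant sets} For all integers $s,b\ge2$ and all $\varepsilon>0$ there is a number $M$, independent of $\F$ and $\Omega$, with the following property. If $q\ge2^b$ (set case) or $r\ge b$ (group case), then there is an $X$ with
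$$|X|\ge2^b,\qquad |X^+|\le|X|^{1+\varepsilon},$$
and with $|X^+|\le2^M$ (set case) or $|X^+|\le p^M$ (group case).

\pf In the set case, let $X_0$ be a set of size $2^b$ containing $0$ and $1$, and put $X_{j+1}=X_j^+$. Every element of $X_j$ is a sum of $s^j$ terms $\pi x$, where $x\in X_0$ and $\pi$ is a product of $j$ elements of $\Omega$. Since $\F$ is commutative, there are at most $2^b(j+1)^s$ different terms. Each occurs between $0$ and $s^j$ times, so $h_j=\log|X_j|$ satisfies
$$b\le h_j\le P(j):=2^b(j+1)^s\log(s^j+1).$$
As $P$ grows only polynomially, there is a $J=J(s,b,\varepsilon)\ge1$ with $P(J)<(1+\varepsilon)^Jb$. Hence $h_{j+1}\le(1+\varepsilon)h_j$ for some $j<J$. Take $X=X_j$ and $M=P(J)$.

In the group case, let $X_0$ be a subgroup of order $p^b$ containing $1$. Then $h_j=\log_p|X_j|$ is the dimension of $X_j$ over $\F_p$, and $b\le h_j\le b(j+1)^s\le P(j)$. The same argument applies. \qed

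\subsection{Sums of dilates}

Next we show that $\F$ is a sum of dilates of $X$, with little redundancy.

\res{Lemma}{sums of dilates} Let $\{0,1\}\subseteq X\subseteq\F$ and $|X|\ge4$. Then $\F=\gamma_1X+\dots+\gamma_tX$ for some $\gamma_1,\dots,\gamma_t\in\F$ with
$$t\le\frac{\log q}{\log|X|-1}+\tau,$$
where $\tau=2+\log\log q$ in general, and $\tau=2$ if $X$ is a subgroup.

\pf Let $Y\subseteq\F$ be nonempty, put $z=|X||Y|$, and choose $\gamma\in\F$ uniformly. Count the solutions of $y+\gamma x=y'+\gamma x'$ with $x,x'\in X$ and $y,y'\in Y$. There are $z$ solutions with $x=x'$, and each quadruple with $x\ne x'$ is a solution with probability $1/q$. So some $\gamma$ has at most $z+z^2/q$ solutions. For this $\gamma$, the Cauchy--Schwarz inequality gives
$$|Y+\gamma X|\ge\frac{z^2}{z+z^2/q}\ge\frac12\min\{|X||Y|,q\}.$$
Starting from $Y=\{0\}$, we therefore reach $|Y|\ge q/2$ within $\lceil\log q/(\log|X|-1)\rceil$ steps.

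Now suppose that $Y$ misses a fraction $\eta$ of $\F$. The set $Y+\gamma X$ contains $Y\cup(Y+\gamma)$, which on average misses a fraction $\eta^2$. After $\lfloor\log\log q\rfloor+1$ further steps the missing fraction is below $1/q$, hence zero. If $X$ is a subgroup, then so is $Y$, and one further step suffices, because no proper subgroup contains $3/4$ of $\F$. \qed

\subsection{De-interleaving}

We now add up restricted copies of a linear realization, in the manner of the product construction for trellises \cite{KS95}.

\res{Theorem}{de-interleaving} For every integer $D\ge1$ and every $\delta>0$ there are $q_0$ and $r_0$ with the following property. Let $\CC$ be a linear code of length $n$ on $\G$ over $\F_q$, where $q=p^r$. Suppose that $\CC^m$ has a linear realization $\RR$ with state dimensions $d_e$, and that $m$, $n$ and $\sum_ed_e$ are at most $D$. If $q\ge q_0$, then $\CC$ has a realization with
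$$\|\SSS_e\|\le(1+\delta)\,d_e/m\qquad\text{for all }e.$$
If $r\ge r_0$, then $\CC$ has a group realization with the same bound.

\pf Let $k=\dim\CC$, and fix a linear isomorphism $g:\F^k\to\CC$. Identify the state spaces of $\RR$ with $\F^{d_e}$. The valid configurations of $\RR$ project linearly onto $\CC^m$. Hence there is a linear map $\varphi:(\F^k)^m\to\prod_e\F^{d_e}$ such that the symbols $(g(u_1),\dots,g(u_m))$ and the states $\varphi(u_1,\dots,u_m)$ always form a valid configuration.

Let $\Omega$ consist of $1$ and the entries of the matrix of $\varphi$. With $s=D^3+1$, we have $|\Omega|\le s$ and $km\le s$. Choose $\varepsilon$ and $b$, depending only on $\delta$, so that $(1+\varepsilon)b/(b-1)\le1+\delta/2$. Let $X$ be given by the almost invariant set lemma. Then
\begin{equation}\label{small}
\varphi\big((X^k)^m\big)\subseteq\prod_e(X^+)^{d_e}.
\end{equation}
Take $t$ dilates of $X$ with sum $\F$, as in the previous lemma, and put $t'=\lceil t/m\rceil$. After padding with zeros, we may index their coefficients as $\gamma_{ji}$, with $1\le j\le t'$ and $1\le i\le m$.

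\emph{Construction.} Take $t'$ copies of $\RR$, and restrict every state coordinate to $X^+$. Thus $\SSS_e=(X^+)^{d_et'}$. The constraint at $v$ accepts a symbol $a_v\in\A_v$ and a choice of incident states if there exist $a_v^{ji}\in\A_v$ such that
\begin{itemize}
\item for each $j$, the tuple $(a_v^{j1},\dots,a_v^{jm})$ and the states of the $j$th copy satisfy the constraint of $\RR$ at $v$; and
\item $a_v=\sum_{j,i}\gamma_{ji}a_v^{ji}$.
\end{itemize}
In the group case these alphabets are groups and these constraints are subgroups.

\emph{The realized code.} A valid configuration yields $t'$ valid configurations of $\RR$. Each $a^{ji}$ is then a codeword, and so is their linear combination $a$.

Conversely, let $a=g(u)$. Working one coordinate at a time, write $u=\sum_{j,i}\gamma_{ji}u_{ji}$ with $u_{ji}\in X^k$. Give the $j$th copy the symbols $a^{ji}=g(u_{ji})$ and the states $\varphi(u_{j1},\dots,u_{jm})$. By (\ref{small}) these states lie in the restricted alphabets, so $a$ occurs in a valid configuration. Thus the realized code is exactly $\CC$.

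\emph{State sizes.} Since $mt'\le t+m$, we have $\log|\SSS_e|\le(d_e/m)(t+m)\log|X^+|$. By the two lemmas,
$$(t+m)\log|X^+|\le(1+\varepsilon)\frac{b}{b-1}\log q+(\tau+D)\log|X^+|.$$
The first term is at most $(1+\delta/2)\log q$. In the set case, the second is at most $(2+D+\log\log q)M$, which is below $(\delta/2)\log q$ for large $q$. In the group case, it is at most $(2+D)(M/r)\log q$, which is below $(\delta/2)\log q$ for large $r$. Since $M$ depends only on $D$ and $\delta$, so do the thresholds. \qed

\section{The state space theorem for general graphs}

We now combine the results of the last two sections.

\res{Theorem}{state space theorem for general graphs} For every graph $\G$, length $n$ and $\delta>0$, there are $q_0$ and $r_0$ with the following property. Let $\CC$ be a linear code of length $n$ on $\G$ over $\F_q$, where $q=p^r$, and let $w$ be admissible for $\CC$. If $q\ge q_0$, then $\CC$ has a realization on $\G$ with
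$$\|\SSS_e\|\le(1+\delta)\,\alpha(\G)\,w_e\qquad\text{for every }e\in E,$$
where $\alpha(\G)=O(\log(N_\G+2))$. If $r\ge r_0$, then $\CC$ has a group realization with the same bound.

\pf Choose $\delta'>0$ with $(1+\delta')^2\le1+\delta$, and let $m=\lceil|E|/\delta'\rceil$. By the interleaving theorem, $\CC^m$ has a linear realization with $d_e\le(1+\delta')\alpha(\G)mw_e$ and $d_e\le mn|V|$. Apply the de-interleaving theorem with $\delta'$ and $D=mn|V||E|$. Neither parameter depends on $\CC$ or $w$. \qed

Together with the cut-set bound, this determines the achievable state sizes up to the factor $\gamma=(1+\delta)\alpha(\G)$. For tail-biting trellises, $\gamma\le2(1+\delta)$. The factor is also bounded on outerplanar graphs \cite{GNRS04} and on graphs of bounded pathwidth \cite{LS13}, since these have bounded stretch.

\res{Corollary}{state and constraint complexity} Let $q\ge q_0$, let $\Delta$ be the maximum degree of $\G$, and put
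$$\sigma=\max_{\emptyset\ne U\subsetneq V}\frac{\lambda(U)}{|\partial U|},\qquad \mu=\max_v\dim\CC_{|\{v\}}.$$
Over all realizations of $\CC$ on $\G$:

(a) the least value of $\max_e\|\SSS_e\|$ lies between $\sigma$ and $\gamma\sigma$;

(b) the least value of $\max_v\log_q|\CC_v|$ lies between $\max\{\sigma,\mu\}$ and $\mu+\Delta\gamma\sigma$.

\pf Part (a) follows from the cut-set bound and the theorem with $w_e=\sigma$. For (b), discard all states and local configurations that occur in no valid configuration. Then $\CC_v$ projects onto $\CC_{|\{v\}}$ and onto each incident state alphabet, and lies in their product. Now use (a). \qed

\noindent\textbf{Remark on duality}. The normal realization duality theorem \cite{F01,F14} applies only to linear and group realizations. However, $\CC$ and $\CC^\perp$ have the same cut ranks. So for $q\ge q_0$, given any realization of $\CC$, there is one of $\CC^\perp$ in which each $\|\SSS_e\|$ is at most $\gamma$ times as large.

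\section{Necessity of the logarithm}

In this section we show that the order $\log N_\G$ cannot be improved. We use the diamond graphs, which are known to have logarithmic stretch \cite{GNRS04}. That fact limits only constructions based on trees, so a separate argument is needed. It rests on the submodularity of entropy, as do the bounds for undirected network coding in \cite{HKL06,JVY06}.

\subsection{Diamond graphs and their codes}

Let $\D_0$ be a single edge. To obtain $\D_i$ from $\D_{i-1}$, replace each edge by two parallel paths of length 2. Let $V_i$ be the set of $2\cdot4^{i-1}$ vertices added in this step.

Fix $L\ge1$. The graph $\D_L$ is series-parallel, with $4^L$ edges and cyclomatic number $(4^L-1)/3$. In $\D_L$, each edge of $\D_i$ has become a copy of $\D_{L-i}$, which contains $2^{L-i}$ edge-disjoint paths between its two ends.

Give each vertex of $V_i$ the symbol alphabet $\F^{2^{L-i}}$, and give the two vertices of $\D_0$ no symbols. The \emph{diamond code} $\CC_L$ is defined by one zero-sum constraint at each level:
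$$\sum_{v\in V_i}a_v=0,\qquad 1\le i\le L.$$
It is the direct product of $L$ codes, the $i$th of which has dimension
\begin{equation}\label{ki}
k_i=(2\cdot4^{i-1}-1)\,2^{L-i}\ge2^{L+i-2}.
\end{equation}

\res{Lemma}{unit weights} The constant vector $w_e=1$ is admissible for $\CC_L$.

\pf Say that $U$ \emph{splits} $V_i$ if it contains some but not all of $V_i$. Level $i$ contributes $2^{L-i}$ to $\lambda(U)$ if $U$ splits $V_i$, and nothing otherwise. If $i$ is the first level that is split, then $\lambda(U)<2\cdot2^{L-i}$.

Every edge of $\D_i$ lies on a cycle, so at least two edges of $\D_i$ have exactly one end in $U$. Each of the corresponding copies of $\D_{L-i}$ contains at least $2^{L-i}$ edges of $\partial U$. Thus $|\partial U|\ge2\cdot2^{L-i}$. \qed

\subsection{An entropy bound}

No single cut is expensive for $\CC_L$. Nevertheless, each of the $L$ levels adds a constant to the average state size.

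\res{Theorem}{logarithmic gap} Over any finite field, every realization of $\CC_L^m$ on $\D_L$ satisfies
$$\frac1{|E|}\sum_e\|\SSS_e\|\ge\frac{mL}{8}.$$

\pf Choose one valid configuration for each word of $\CC_L^m$, and let the word be uniformly random. For $F\subseteq E$, let $Z_F$ be the resulting states on $F$. Let $Y_i$ be the symbols at $V_1\cup\dots\cup V_i$, with $Y_0$ empty. Entropies are to the base $q$, so $H(Y_i)\ge mk_i$ for $i\ge1$.

Define the height of a vertex as its distance in $\D_L$ from one fixed vertex of $\D_0$. Every edge joins heights $h$ and $h+1$ for some $0\le h<2^L$; we say that it lies in \emph{layer} $h$. For $0\le i\le L$ and $0\le\rho<2^{L-i}$, let $F(i,\rho)$ be the union of the layers $h\equiv\rho\pmod{2^{L-i}}$.

We claim that $Z_{F(i,\rho)}$ determines $Y_i$. A path between two distinct vertices of $\D_i$ must cross some copy of $\D_{L-i}$ from one end to the other. It therefore meets $2^{L-i}$ consecutive layers, and so meets $F(i,\rho)$. Now let $v\in V_j$ with $j\le i$, and let $U$ be the component of $v$ after the edges in $F(i,\rho)$ are deleted. Then $\partial U\subseteq F(i,\rho)$ and $U\cap V_j=\{v\}$. By the zero-sum constraint on $V_j$, a codeword that vanishes outside $U$ vanishes at $v$. The cut-set lemma thus shows that the states on $\partial U$ determine the symbol at $v$, which proves the claim.

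For $i<L$ and $0\le\rho<2^{L-i-1}$, the set $F(i+1,\rho)$ is the union of $F=F(i,\rho)$ and $F'=F(i,\rho+2^{L-i-1})$. Each of $Z_F$ and $Z_{F'}$ determines $Y_i$, so
$$H(Z_{F\cup F'})\le H(Y_i)+H(Z_F\mid Y_i)+H(Z_{F'}\mid Y_i)=H(Z_F)+H(Z_{F'})-H(Y_i).$$
Put $\Phi_i=\sum_\rho H(Z_{F(i,\rho)})$. Summing over $\rho$ gives
$$\Phi_{i+1}\le\Phi_i-2^{L-i-1}H(Y_i).$$
The sets $F(0,\rho)$ partition $E$, so $\Phi_0\le\sum_e\|\SSS_e\|$. Also $\Phi_L\ge H(Y_L)$. Hence, by (\ref{ki}),
$$\sum_e\|\SSS_e\|\ge\sum_{i=1}^L2^{L-i-1}\,mk_i\ge mL\,2^{2L-3}=\frac{mL}{8}\,|E|.$$
\qed

Since $L\ge\frac12\log N_{\D_L}$, the factor in the state space theorem must be at least $\frac1{16}\log N_\G$ on these graphs, however large the field. The interleaving theorem is optimal in the same sense.

\subsection{Graphs of large treewidth}

The same obstruction is present in every graph of large treewidth.

\res{Corollary}{treewidth} There is an absolute constant $c>0$ with the following property. If $\G$ has sufficiently large treewidth $t$, then over every finite field there are a code on $\G$ and an admissible $w$ such that no realization has $\|\SSS_e\|\le(c\log t)\,w_e$ for all $e$.

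\pf The graph $\G$ has a grid minor of side $t^{\Omega(1)}$ \cite{CC16}, and the planar graph $\D_L$ is a minor of a grid of side $O(4^L)$ \cite{RST94}. So $\D_L$ is a minor of $\G$ for some $L=\Omega(\log t)$. That is, its vertices are represented by disjoint connected vertex sets of $\G$, and its edges by edges between these sets.

Place the symbols of $\CC_L$ at one vertex of each set, and let $n$ be the length of $\CC_L$. Put $w_e=n$ on edges inside a set, $w_e=1$ on the representing edges, and $w_e=0$ elsewhere. A cut that divides one of the sets has weight at least $n$. Any other cut has the weight and rank of a cut of $\D_L$. So $w$ is admissible.

A realization with $\|\SSS_e\|\le\gamma w_e$ has trivial states wherever $w_e=0$. Merging the constraints within each set gives a realization on $\D_L$ with $\|\SSS_e\|\le\gamma$. Hence $\gamma\ge L/8$. \qed

Thus the optimal factor is $\Theta(\log N_\G)$ on every family of graphs with treewidth $N_\G^{\Omega(1)}$, including square grids and bounded-degree expanders.

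\section{Necessity of nonlinearity}

The realizations of Section 4 are not linear over $\F$. A standard counting argument shows that this cannot be avoided, and that group realizations need a large extension degree.

\res{Lemma}{counting} Let $\G$ be a cubic graph with $n$ vertices and one symbol at each vertex, and let $q=p^r$.

(a) For some linear code on $\G$, every linear realization has $\max_e\|\SSS_e\|\ge(\sqrt n-2)/6$.

(b) For some linear code on $\G$, every group realization has $\max_e\|\SSS_e\|\ge(\sqrt{n/r}-4)/6$.

\pf The number $n$ is even, and there are at least $q^{n^2/4}$ codes of dimension $n/2$.

(a) Suppose that every code has a linear realization with state dimensions at most $d$. We may embed each state space in $\F^d$. Each constraint is then one of at most $q^{(3d+1)^2}$ subspaces of $\F^{3d+1}$. Hence $n(3d+1)^2\ge n^2/4$.

(b) Replacing every state group and constraint by its $p$-primary part does not change the code. Suppose that every code has a realization by $p$-groups of order at most $p^d$. There are at most $2^d$ isomorphism types for each of the $3n/2$ state groups. Each constraint is generated by $3d+r$ elements of a group of order at most $p^{3d+r}$. Hence
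$$p^{rn^2/4}\le2^{3dn/2}\,p^{n(3d+r)^2}\le p^{n(3d+2r)^2},$$
which gives $d/r\ge(\sqrt{n/r}-4)/6$. \qed

\res{Theorem}{linear, group and general realizations} For every large even $n$ there is a cubic graph $\G$ with $n$ vertices and one symbol at each vertex, such that:

(a) over every sufficiently large field, every linear code on $\G$ has a realization with $\max_e\|\SSS_e\|=O(\log n)$, which may be taken to be a group realization if $r$ is sufficiently large;

(b) over every field, some code requires $\max_e\|\SSS_e\|=\Omega(\sqrt n)$ in every linear realization;

(c) over every prime field, some code requires $\max_e\|\SSS_e\|=\Omega(\sqrt n)$ in every group realization.

\pf There are cubic graphs with $|\partial U|\ge h\min\{|U|,n-|U|\}$ for all $U$, where $h>0$ is an absolute constant \cite{B88}. Their cyclomatic number is $n/2+1$. Since $\lambda(U)\le\min\{|U|,n-|U|\}$, the vector $w_e=1/h$ is admissible for every code. Part (a) is now the state space theorem, and (b) and (c) follow from the counting lemma. \qed

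\noindent\textbf{Example} (residues). On these graphs, a prime field of size $p\ge n^n$ is already large enough for (a). Let $H$ be an $n\times n$ parity-check matrix, padded with zero rows if necessary, and regard all field elements as integers in $[0,p)$. Then $a\in\CC$ if and only if $Ha=pz$ for some integer vector $z$ with entries in $[0,np)$.

Put $R=(np^2)^{1/n}\ge n^2$. For large $n$ we may assign distinct primes $p_v\in[R,2R]$ to the vertices. Vertex $u$ holds $a_u$ and $z_u$, and passes their residues modulo $p_v$ along a path to each vertex $v$. Vertex $v$ checks that $Ha\equiv pz\pmod{p_v}$. The entries of $Ha-pz$ are smaller in absolute value than $np^2\le\prod_vp_v$, so this realizes $\CC$.

Each path carries $O((\log p)/n)$ bits. In an expander the paths can be chosen so that each edge lies on $O(n\log n)$ of them \cite{LR99}. Thus $\|\SSS_e\|=O(\log n)$. \qed

\section{Conclusion}

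For linear codes over large fields, and for interleaved codes over any field, cut ranks determine the achievable state sizes on any graph up to a factor $O(\log(N_\G+2))$, and this order is best possible. On cycle-free graphs nothing is lost by using linear realizations. On cyclic graphs, linearity can raise the factor from logarithmic to polynomial in $N_\G$.

Several questions remain. Our threshold $q_0$ is doubly exponential in a polynomial in $n$ and $|E|$, although the example above suggests that much smaller fields may suffice. We have no comparable result for a single long binary code. There the constants in $\Omega$ would become matrices, and our construction of almost invariant sets depends on commutativity.

It would also be good to know whether the optimal factor has the order of $\alpha(\G)$ on every graph, and how close the vertex-cut bound \cite{K09b} is to the optimal constraint complexity when degrees are unbounded. Finally, we have studied only the sizes of realizations, and not their performance under iterative decoding.

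\end{document}
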